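\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Curves of degree $2g-3$]{The minimal resolution conjecture for curves of odd genus $g$ and degree $2g-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\bf P}}
\newcommand{\from}{\colon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{abstract}
  The minimal resolution conjecture predicts that the Betti numbers of a general embedded curve are as small as its Hilbert function allows.
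  We prove it for curves of odd genus $g \geq 9$ and degree $2g-3$, the first degree below that of the Prym--Green conjecture.
  We also determine the length of the linear strand in degrees $2g-3$ and $2g-4$ for every $g \geq 10$.
  The proof specializes to an elliptic normal curve with secant lines, about half of which lie on an elliptic scroll.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic zero, and let $L$ be a non-special very ample line bundle of degree $d$ on $C$.
Then $L$ embeds $C$ in $\P^r$, where $r = d-g$.
The Riemann--Roch theorem gives the Hilbert function of the section ring $\bigoplus_q H^0(C, L^q)$.
The minimal free resolution of this ring is a finer invariant, and it varies with the pair $(C,L)$.
One would like to know how much of it is forced by the Hilbert function when the pair is general.

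Write $b_{p,q}$ for the dimension of the Koszul cohomology group $K_{p,q}(C,L)$ of \cite{Gre84}.
Apart from $b_{0,0} = 1$, only the numbers $b_{p,1}$ and $b_{p,2}$ can be non-zero.
The Hilbert series of the section ring is $(1+(r-1)t+gt^2)/(1-t)^2$, so for $p \geq 1$ we have
\begin{equation}\label{eqn:euler}
  b_{p,1} - b_{p-1,2} = \binom{r-1}{p-1}\left(\frac{r(r+1)}{p+1} - d\right).
\end{equation}
The resolution is called \emph{natural} if $b_{p,1} \cdot b_{p-1,2} = 0$ for every $p$.
In that case, \eqref{eqn:euler} determines all the Betti numbers.
The \emph{minimal resolution conjecture} in genus $g$ and degree $d$ is the assertion that a general pair $(C,L)$ has a natural resolution.
See \cite[\S~4]{EPSW}, and see \cite{AF11} for related maximal rank predictions.

\begin{problem}\label{prob:mrc}
  For which $g$ and $d$ does the minimal resolution conjecture hold?
\end{problem}

The conjecture is false when $d$ is large compared to $g$, as Schreyer first observed (see \cite[\S~4]{EPSW}, and \cite{LLP} for recent work in this range).
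In the positive direction, the maximal rank theorem of Ballico and Ellia \cite{BE87} gives the case $p=1$.
Farkas and Kemeny proved the full conjecture for odd $g$ in degrees $2g$ and $2g-2$ \cite{FK16, FK18}.
In degree $2g-2$, the problem is the Prym--Green conjecture of \cite{CEFS}, with a general line bundle of degree zero in place of a torsion one.
For even $g$, the evidence in this degree comes from computer calculations in finitely many genera \cite{CEFS, PW}.
As far as we know, there is no $c \geq 3$ for which the case $d = 2g-c$ has been proved in infinitely many genera.

We answer Problem~\ref{prob:mrc} in the first of these degrees, for odd genus.
\begin{theorem}\label{thm:main}
  Let $C$ be a general curve of genus $g = 2k+1 \geq 9$ and $L$ a general line bundle of degree $2g-3$ on $C$.
  Then
  \[ K_{p,1}(C,L) = 0 \text{ for } p \geq k-2 \qquad\text{and}\qquad K_{p,2}(C,L) = 0 \text{ for } p \leq k-4.\]
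  In particular, the resolution is natural.
\end{theorem}
The second vanishing follows quickly from the work of Farkas and Kemeny.
The first is the new part, and it is a special case of the following.
\begin{theorem}\label{thm:vanishing}
  Let $r \geq 6$ and $g \geq r+3$.
  For a general curve $C$ of genus $g$ and a general line bundle $L$ of degree $g+r$, we have $K_{p,1}(C,L) = 0$ for all $p \geq r/2-1$.
\end{theorem}
The results of Farkas and Kemeny give this vanishing for $p \geq (r-1)/2$, so what we gain is the group $K_{r/2-1,1}$ for even $r$.
By \eqref{eqn:euler}, this group is non-zero for $g \leq r+1$.
Thus its vanishing is now decided in every genus except $g = r+2$.

The \emph{length of the linear strand} is the largest $p$ such that $K_{p,1} \neq 0$.
Theorem~\ref{thm:vanishing} determines it in several more degrees.
\begin{corollary}\label{cor:strand}
  Let $(C,L)$ be general of genus $g$ and degree $d$, with $r = d-g \geq 6$.
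  Suppose that $d \in \{2g-3, 2g-4\}$, or that $r$ is even and $d \in \{2g-5, 2g-6\}$.
  Then the linear strand has length $\lfloor (r-3)/2 \rfloor$, as the minimal resolution conjecture predicts.
\end{corollary}
\begin{proof}
  Set $p = \lfloor (r-3)/2 \rfloor$.
  By Theorem~\ref{thm:vanishing}, the length is at most $p$.
  It remains to check that the right side of \eqref{eqn:euler} is positive for this $p$.
  Write $d = 2g-2-j$, so that $d = 2r+2+j$.
  For even $r$, the required inequality is $4(r+1) > j(r-2)$, which holds for $j \leq 4$.
  For odd $r$, it is $2(r+1) > j(r-1)$, which holds for $j \leq 2$.
\end{proof}

Here is the idea of the proof of Theorem~\ref{thm:vanishing} for $r = 2k-2$.
We specialize to an elliptic normal curve $E \subset \P^{r}$ with $2k$ secant lines.
Voisin's description of syzygies by Hilbert schemes \cite{Voi02} turns the vanishing into the surjectivity on global sections of a map of vector bundles on the elliptic curve $\Pic^k(E)$.
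Fiber by fiber, this map is a graded piece of the presentation of a Koszul module, and we analyze it by the Grassmannian argument of Aprodu, Farkas, Papadima, Raicu, and Weyman \cite{AFPRW19, AFPRW22}.
The difficulty is to pass from fibers to global sections.
For this, we choose $k+2$ of the lines among the rulings of the scroll swept out by the lines joining $z$ and $z+\tau$, where $\tau$ has order two.
The map then becomes a composite of two surjections whose kernels are semistable of positive slope.
Elliptic ruled surfaces were applied to paracanonical curves in \cite{FK18}, and semistable bundles on elliptic curves were applied to resolutions of points on curves in \cite{FL}.

Two neighboring cases are not settled here.
The first is $g = r+2$ with $r$ even, which is the even genus case of degree $2g-2$ mentioned above.
We explain at the end of Section~\ref{sec:reducible} where the argument stops.
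The second is the full conjecture in degree $2g-3$ for even $g$, where we find only the length of the linear strand.

Section~\ref{sec:secants} translates the syzygies of an elliptic curve with secant lines into a question about vector bundles.
Section~\ref{sec:reducible} answers this question for our choice of lines.
Section~\ref{sec:general} deduces the two theorems.

\section{Elliptic curves with secant lines}\label{sec:secants}
We begin with some standard facts about Koszul cohomology (see \cite[Chapter~2]{AN10}).
Let $X$ be a connected nodal curve and $L$ a globally generated line bundle on $X$ with $H^1(X,L) = 0$.
Set $V = H^0(X,L)$ and $r = \dim V - 1$.
Let $M = M_L$ be the kernel of $V \otimes \O_X \to L$.
We have isomorphisms $\wedge^p M^\vee \cong \wedge^{r-p} M \otimes L$ and exact sequences
\begin{equation}\label{eqn:wedge}
  0 \to \wedge^p M \to \wedge^p V \otimes \O_X \xrightarrow{\ \iota\ } \wedge^{p-1} M \otimes L \to 0.
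\end{equation}
They give
\begin{equation}\label{eqn:koszul}
  K_{p,1}(X,L) = H^0(\wedge^p M \otimes L)/\wedge^{p+1} V
  \quad\text{and}\quad
  K_{p,2}(X,L)^\vee = H^0(\wedge^{r-1-p} M \otimes \omega_X).
\end{equation}
If $K_{p,1}(X,L) = 0$ for some $p \geq 1$, then the same holds for all larger $p$.

We also use the basic theory of bundles on a curve of genus one \cite{Ati57}.
In characteristic zero, semistability is preserved by duals, tensor products, symmetric powers, and finite pull-backs.
A semistable bundle of positive slope has no $H^1$.

Fix an elliptic curve $E$ with origin $o$ and an integer $k \geq 4$.
Set $J = \Pic^k(E)$, and let $\mathcal P$ be the Poincar\'e bundle on $E \times J$ that is trivial on $o \times J$.
The \emph{Picard bundle}
\[ U = (\pr_{J*} \mathcal P)^\vee \]
has fiber $H^0(E,A)^\vee$ at $A \in J$.
It is stable of rank $k$ and degree $1$, and this is true for every $k \geq 1$ \cite{Ati57, Muk81}.
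For $x \in E$, let $P_x$ be the dual of $\mathcal P|_{x \times J}$, a line bundle of degree $0$ on $J$.
Evaluation at $x$ gives a map $e_x \from P_x \to U$.

The Abel map $a \from E_k \to J$ identifies the $k$th symmetric product of $E$ with the bundle $\P U$ of rank one quotients of $U$.
We view $e_x$ as a linear form on the fibers of $a$.
Its zero locus is the divisor $x + E_{k-1}$.
Let $\Omega_a$ be the relative cotangent bundle, and set
\[ W = a_*(\Omega_a(k-1)). \]
There is a natural map
\[ \wedge^2 U \otimes \Sym^{k-3} U \to W, \qquad (u \wedge v) \otimes f \mapsto f \cdot (v\,du - u\,dv). \]
So any vector bundle $K$ on $J$ with a map $K \to \wedge^2 U$ gives a map
\[ \phi_K \from K \otimes \Sym^{k-3} U \to W. \]

Now fix a line bundle $L_E$ of degree $2k-1$ on $E$, and set $V = H^0(E, L_E)$.
Let $\sigma \from E \times E_{k-1} \to E_k$ be the addition map, and set
\[ N = \det \sigma_* \pr_E^* L_E. \]
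By \cite{Voi02} (see also \cite[\S~1]{EL15}), we have
\begin{equation}\label{eqn:voisin}
  \begin{split}
    H^0(E_k, N) &= \wedge^k V,\\
    H^0(E_k, N \otimes \sigma_*\pr_E^*\omega_E) &= H^0(E, \wedge^{k-1} M_{L_E} \otimes L_E \otimes \omega_E).
  \end{split}
\end{equation}
Under these identifications, the product of $\alpha \in \wedge^k V$ and a differential $\omega$ on $E$ corresponds to $\iota(\alpha)\omega$.
Replacing $L_E$ by $L_E(-x)$ twists $N$ down by the divisor $x+E_{k-1}$.
Hence the sections of $N$ divisible by $e_xe_y$ form the subspace $\wedge^k H^0(L_E(-x-y))$.

\begin{lemma}\label{lem:T}
  We have $N \cong \O(k-1) \otimes a^*T$ for a line bundle $T$ of degree $1$ on $J$.
\end{lemma}
\begin{proof}
  The universal divisor in $E \times |A|$ is cut out by a section of $A \boxtimes \O(1)$.
  Therefore $N$ has degree $\chi(L_E \otimes A^{-1}) = k-1$ on $|A|$, and $N \cong \O(k-1) \otimes a^*T$ for some $T$.
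  The bundle $a_*N = \Sym^{k-1}U \otimes T$ is semistable of rank $\binom{2k-2}{k-1}$ and slope $(k-1)/k + \deg T$.
  This slope is non-zero and the bundle has sections, so the slope is positive.
  The degree of $a_*N$ is thus $h^0(N) = \binom{2k-1}{k}$, which forces $\deg T = 1$.
\end{proof}

Embed $E$ in $\P^{2k-2}$ by $L_E$.
Let $x_1, y_1, \dots, x_m, y_m$ be distinct points of $E$, let $\ell_i$ be the line through $x_i$ and $y_i$, and set
\[ X = E \cup \ell_1 \cup \dots \cup \ell_m, \qquad L = \O_X(1). \]
Every divisor of degree $4$ on $E$ spans a $\P^3$.
So the lines are disjoint, and $\ell_i \cap E = x_i + y_i$ as a scheme.
It follows that $X$ is a nodal curve of arithmetic genus $m+1$ and degree $2k-1+m$.
The sequence
\[ 0 \to \bigoplus_i \O_{\ell_i}(q-2) \to L^q \to L_E^q \to 0 \]
shows that $H^0(X,L) = V$ and that $H^1(X,L^q) = 0$ for $q \geq 1$.

\begin{proposition}\label{prop:criterion}
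  Let $K = \bigoplus_i P_{x_i} \otimes P_{y_i}$, mapping to $\wedge^2 U$ by the maps $e_{x_i} \wedge e_{y_i}$.
  Suppose that $\phi_K$ induces a surjection
  \[ H^0(J, K \otimes \Sym^{k-3} U \otimes T) \to H^0(J, W \otimes T). \]
  Then $K_{k-2,1}(X, L) = 0$.
\end{proposition}
\begin{proof}
  It is enough to show that
  \[ \mu \from \wedge^k V \otimes H^0(X, \omega_X) \to H^0(X, \wedge^{k-1} M \otimes L \otimes \omega_X) \]
  is surjective.
  Indeed, in that case \eqref{eqn:wedge} shows that $H^1(\wedge^k M \otimes \omega_X)$ injects into $\wedge^k V \otimes H^1(\omega_X)$.
  By Serre duality, we get
  \[ h^0(\wedge^{k-2} M \otimes L) = h^0(\wedge^k M^\vee) \leq \dim \wedge^k V = \dim \wedge^{k-1} V, \]
  and the vanishing follows from \eqref{eqn:koszul}.

  We first reduce to a statement on $E$.
  The space $H^0(X,\omega_X)$ has a basis $\omega_0, \dots, \omega_m$ of the following form.
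  The differential $\omega_0$ is regular on $E$ and zero on all the lines.
  For $i \geq 1$, the differential $\omega_i|_E$ has simple poles at $x_i$ and $y_i$ with residues $1$ and $-1$, and no other poles.
  It follows that $\omega_i$ generates $\omega_X|_{\ell_i} \cong \O_{\ell_i}$ and is zero on the other lines.

  Set $V_i = H^0(L_E(-x_i-y_i))$.
  Since $M|_{\ell_i} \cong (V_i \otimes \O) \oplus \O(-1)$, we have $H^1(\ell_i, \wedge^k M) = 0$.
  Hence $\wedge^k V$ surjects onto $H^0(\ell_i, \wedge^{k-1} M \otimes L)$, with kernel $\wedge^k V_i$.
  So modulo the image of $\mu$, every element of the target of $\mu$ vanishes on all the lines.
  The elements that vanish on all the lines form the space
  \[ Z = H^0(E, \wedge^{k-1} M_{L_E} \otimes L_E \otimes \omega_E). \]
  It suffices to show that $Z$ is spanned by its subspaces $\mu(\wedge^k V \otimes \omega_0)$ and $\mu(\wedge^k V_i \otimes \omega_i)$ for $1 \leq i \leq m$.

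  The trace of differentials is an isomorphism $\tr \from \sigma_*\pr_E^*\omega_E \to \Omega_{E_k}$ \cite{Mat65}.
  Together with \eqref{eqn:voisin}, it identifies $Z$ with $H^0(E_k, N \otimes \Omega_{E_k})$ and $\mu(\alpha \otimes \omega_i)$ with $\alpha \cdot \tr \omega_i$.
  The form $\tr \omega_0$ generates $a^*\Omega_J$.
  Therefore we get an inclusion
  \[ Z/\mu(\wedge^k V \otimes \omega_0) \subset H^0(E_k, N \otimes \Omega_a) = H^0(J, W \otimes T). \]

  For $i \geq 1$, the form $\tr \omega_i$ has logarithmic poles along $x_i + E_{k-1}$ and $y_i + E_{k-1}$, with residues $1$ and $-1$, and is regular elsewhere.
  The fibers of $a$ carry no regular one-forms, so the image of $\tr \omega_i$ as a relative differential is
  \[ \frac{de_{x_i}}{e_{x_i}} - \frac{de_{y_i}}{e_{y_i}}. \]
  The elements of $\wedge^k V_i$ are the sections $\alpha = f e_{x_i} e_{y_i}$ of $N$ with
  \[ f \in H^0(J, P_{x_i} \otimes P_{y_i} \otimes \Sym^{k-3} U \otimes T). \]
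  For such an $\alpha$, the image of $\alpha \cdot \tr \omega_i$ in $H^0(J, W \otimes T)$ is
  \[ f \cdot (e_{y_i}\, de_{x_i} - e_{x_i}\, de_{y_i}) = \phi_K(f). \]
  By hypothesis, these images span $H^0(J, W \otimes T)$.
\end{proof}

\section{Proof for a reducible curve}\label{sec:reducible}
We keep the notation of Section~\ref{sec:secants}.
Let $\pi \from G \to J$ be the Grassmann bundle of rank two quotients of $U$, let $Q$ be the universal quotient, and set $\O_G(1) = \det Q$.
A point of $G$ is a pencil of degree $k$ on $E$, possibly with base points.
A map $K \to \wedge^2 U$ induces a map $\pi^*K \to \O_G(1)$, whose vanishing locus we call the \emph{zero locus} of $K$.
For example, the zero locus of $e_x \wedge e_y$ consists of the pencils $\langle s, t \rangle$ with $s(x)t(y) = t(x)s(y)$.

The surjectivity in the next proposition is the vanishing theorem for Koszul modules of \cite{AFPRW19, AFPRW22}.
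We carry out the argument over $J$ because we also need the kernel.
\begin{proposition}\label{prop:kernel}
  Let $K$ be a vector bundle of rank $2k-2$ on $J$, with a map $K \to \wedge^2 U$ whose zero locus is empty.
  Then $\phi_K$ is surjective, and
  \[ \ker \phi_K \cong \Sym^{k-3} U^\vee \otimes \det K \otimes (\det U)^{-2}. \]
\end{proposition}
\begin{proof}
  Set $S = \Sym^{k-3} Q$.
  We compute $R\pi_* S(-j)$ for $-1 \leq j \leq 2k-3$.

  The flag bundle $\P Q$ maps to both $G$ and $\P U$, and $S$ is the derived push-forward to $G$ of the pull-back of $\O_{\P U}(k-3)$.
  The map $\P Q \to \P U$ is the $\P^{k-2}$-bundle of rank one quotients of $\Omega_a(2)$, and the pull-back of $\O_G(1)$ is its tautological line bundle.
  Pushing forward through $\P U$, we get
  \[ R\pi_* S(1) = W, \qquad R\pi_* S = \Sym^{k-3} U, \qquad R\pi_* S(-j) = 0 \text{ for } 1 \leq j \leq k-2. \]
  The map $\pi$ has relative dimension $2k-4$, and $\omega_\pi = \O_G(-k) \otimes \pi^*(\det U)^2$.
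  In characteristic zero, we have $S^\vee \cong S(3-k)$, and so
  \[ S(-j)^\vee \otimes \omega_\pi \cong S(j-2k+3) \otimes \pi^*(\det U)^2. \]
  By relative duality, $R\pi_* S(-j) = 0$ also for $k-1 \leq j \leq 2k-4$.
  Likewise, the only non-zero direct image of $S(3-2k)$ is
  \[ R^{2k-4}\pi_* S(3-2k) = \Sym^{k-3} U^\vee \otimes (\det U)^{-2}. \]

  Since the zero locus is empty, the Koszul complex of $\pi^*K \to \O_G(1)$ is exact.
  Tensor it with $S(1)$, and place the term $\pi^*(\wedge^i K) \otimes S(1-i)$ in degree $-i$ for $0 \leq i \leq 2k-2$.
  The spectral sequence for $R\pi_*$ of this complex converges to zero.
  Its only non-zero terms are
  \begin{align*}
    E_1^{0,0} &= W,\\
    E_1^{-1,0} &= K \otimes \Sym^{k-3} U,\\
    E_1^{2-2k,\, 2k-4} &= \det K \otimes \Sym^{k-3} U^\vee \otimes (\det U)^{-2}.
  \end{align*}
  The differential from the second to the first is $\phi_K$, up to sign.
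  The third has total degree $-2$.
  So $\phi_K$ is surjective, and the third term maps isomorphically onto its kernel.
\end{proof}

To apply Proposition~\ref{prop:criterion}, we want $\ker \phi_K \otimes T$ to have positive slope.
This requires $\deg K \geq 2$, whereas a direct sum of bundles $P_x \otimes P_y$ has degree $0$.
We gain the missing degree from secant lines in special position.

Let $\tau \in E$ be a point of order two, and let $\rho \from E \to E' = E/\langle\tau\rangle$ be the quotient.
Choose points $z_1, \dots, z_{k+2}$ of $E$ with distinct images in $E'$.
\begin{lemma}\label{lem:scroll}
  There is an exact sequence of vector bundles on $J$
  \begin{equation}\label{eqn:scroll}
    0 \to R \to \bigoplus_{i=1}^{k+2} P_{z_i} \otimes P_{z_i+\tau} \to K_\tau \to 0
  \end{equation}
  with the following properties.
  \begin{enumerate}
  \item $K_\tau$ has rank $k$ and degree $2$, and $R$ is semistable of slope $-1$.
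  \item The map from the middle term to $\wedge^2 U$ given by the $e_{z_i} \wedge e_{z_i+\tau}$ factors through $K_\tau$.
  \item The zero locus of $K_\tau$ in $G$ has dimension at most $k-3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider the line bundle $\mathcal D = \det (\rho \times 1)_* \mathcal P$ on $E' \times J$.
  Since $\rho$ is \'etale, $\mathcal D$ has degree $k$ on the fibers over $J$, and its restriction to $\rho(z) \times J$ is $(P_z \otimes P_{z+\tau})^\vee$.
  Let $D = \rho(z_1) + \dots + \rho(z_{k+2})$, and set
  \[ K_\tau = (\pr_{J*} \mathcal D)^\vee, \qquad R = \pr_{J*}(\mathcal D^\vee(D)). \]
  Push forward $0 \to \mathcal D(-D) \to \mathcal D \to \mathcal D|_{D \times J} \to 0$ to $J$ and dualize.
  Since $\mathcal D(-D)$ has degree $-2$ on the fibers and $\omega_{E'}$ is trivial, relative duality gives \eqref{eqn:scroll}.

  The family $\mathcal D$ defines the map $\nu \from J \to \Pic^k(E')$ sending $A$ to $\det \rho_* A$.
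  This is a translate of the norm map, so it has degree $2$.
  Since $\mathcal D$ has degree $0$ on the curves $\rho(z) \times J$, the bundle $K_\tau$ is the pull-back by $\nu$ of the Picard bundle of $\Pic^k(E')$, twisted by a line bundle of degree $0$.
  So $K_\tau$ has rank $k$ and degree $2$.
  By \eqref{eqn:scroll}, $R$ has rank $2$ and degree $-2$.
  In the same way, $R^\vee$ is a twist of the pull-back of a Picard bundle by the finite map $J \to \Pic^2(E')$ defined by $\mathcal D^\vee(D)$.
  Hence $R$ is semistable.
  This proves (1).

  Define $K_\tau \to \wedge^2 U$ as the dual of the determinant map, given on fibers by
  \[ \wedge^2 H^0(E, A) = \wedge^2 H^0(E', \rho_*A) \to H^0(E', \det \rho_* A). \]
  The value at $\rho(z)$ of the image of $s \wedge t$ is $s(z)t(z+\tau) - t(z)s(z+\tau)$.
  This proves (2).

  The same formula shows that a pencil $\langle s, t \rangle$ lies in the zero locus of $K_\tau$ if and only if the rational function $s/t$ descends to $E'$.
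  Such a pencil is the pull-back of a pencil of some degree $e \geq 2$ on $E'$, plus a fixed divisor of degree $k-2e$ on $E$.
  The pencils of degree $e$ on $E'$ form a Grassmann bundle over $\Pic^e(E')$ of total dimension $2e-3$.
  Since $(2e-3)+(k-2e) = k-3$, we get (3).
\end{proof}

\begin{theorem}\label{thm:reducible}
  Let $k \geq 4$ and $m \geq 2k$.
  There are distinct points $x_1, y_1, \dots, x_m, y_m$ of $E$ such that the curve $X = E \cup \ell_1 \cup \dots \cup \ell_m$ in $\P^{2k-2}$ satisfies $K_{k-2,1}(X,L) = 0$.
\end{theorem}
\begin{proof}
  We verify the hypothesis of Proposition~\ref{prop:criterion}.
  It persists when we add more lines, so we may assume $m = 2k$.

  For $i \leq k+2$, take $x_i = z_i$ and $y_i = z_i + \tau$.
  Take the remaining $k-2$ pairs to be general, and set
  \[ K = \bigoplus_{i=1}^{2k} P_{x_i} \otimes P_{y_i}, \qquad K' = K_\tau \oplus \bigoplus_{i=k+3}^{2k} P_{x_i} \otimes P_{y_i}. \]
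  Then $K'$ has rank $2k-2$ and degree $2$.
  By Lemma~\ref{lem:scroll}, the map $K \to \wedge^2 U$ factors through a surjection $K \to K'$ with kernel $R$.

  We claim that the zero locus of $K'$ is empty.
  A given pencil separates two general points $x$ and $y$ of $E$, so it does not lie in the zero locus of $e_x \wedge e_y$.
  Applying this to one point in each component, we see that the zero locus of a general $e_x \wedge e_y$ contains no component of a given closed subset of $G$.
  The zero locus of $K_\tau$ has dimension at most $k-3$.
  After intersecting with $k-2$ such loci, nothing is left.

  Set $B = \Sym^{k-3} U \otimes T$.
  By Lemma~\ref{lem:T}, it is semistable of slope $2 - 3/k$.
  The map $\phi_K \otimes T$ is the composite
  \[ K \otimes B \to K' \otimes B \to W \otimes T. \]
  The first arrow is surjective with kernel $R \otimes B$, which is semistable of slope
  \[ -1 + 2 - \frac 3k = \frac{k-3}{k} > 0. \]
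  By Proposition~\ref{prop:kernel}, the second arrow is surjective with kernel
  \[ \Sym^{k-3} U^\vee \otimes \det K' \otimes (\det U)^{-2} \otimes T, \]
  which is semistable of slope
  \[ -\frac{k-3}{k} + 2 - 2 + 1 = \frac 3k > 0. \]
  Neither kernel has an $H^1$.
  So both arrows are surjective on global sections, and hence so is their composite.
\end{proof}

To reach degree $2g-2$ in even genus, one would have to do the same with $2k-1$ lines.
The bundle $K_\tau$ is already generated by $k+1$ lines of the scroll, but then $R$ is a line bundle of degree $-2$.
The slope of $R \otimes B$ drops to $-3/k$, and the argument gives no vanishing.

\section{Proof for general curves}\label{sec:general}
It remains to smooth the curve of Theorem~\ref{thm:reducible} and to account for the quadratic strand.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
  First let $r = 2k-2$ be even, so that $k \geq 4$.
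  Take $(X,L)$ as in Theorem~\ref{thm:reducible} with $m = g-1 \geq 2k$.
  Then $X$ is a nodal curve of arithmetic genus $g$, and $L$ has degree $g+r$.
  Choose a smoothing of $X$ over a complete DVR.
  Since $H^2(X, \O_X) = 0$, the line bundle $L$ extends to the total space.

  Since $H^1(X,L) = H^1(X,L^2) = 0$, the spaces $V = H^0(L)$ and $H^0(L^2)$ form vector bundles on the base.
  The group $K_{p,1}$ of a fiber is the kernel, at that fiber, of the map of vector bundles
  \[ (\wedge^p V \otimes V)/\wedge^{p+1} V \to \wedge^{p-1} V \otimes H^0(L^2). \]
  So $K_{k-2,1}$ vanishes on the generic fiber, where $L$ is again non-special.
  For the same reason, its vanishing is an open condition on non-special pairs.
  The moduli stack of pairs $(C,L)$ with $C$ smooth of genus $g$ and $L$ of degree $g+r$ is irreducible.
  Therefore $K_{k-2,1}(C,L) = 0$ for a general pair, and hence $K_{p,1}(C,L) = 0$ for all $p \geq k-2 = r/2-1$.

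  Now let $r \geq 7$ be odd.
  We use projection of syzygies in the following form \cite[\S~2.2]{AN10}: if $L$ is very ample, $p \geq 1$, and $K_{p+1,1}(C,L) \neq 0$, then $K_{p,1}(C, L(-x)) \neq 0$ for a general point $x \in C$.
  If $L$ and $x$ are general, then $L(-x)$ is a general line bundle of degree $g+r-1$.
  By the even case, $K_{(r-3)/2,\,1}(C, L(-x)) = 0$.
  So $K_{p,1}(C,L) = 0$ for $p = (r-1)/2$, and hence for all integers $p \geq r/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Here $r = g-3 = 2k-2$, so the statement about $K_{p,1}$ is Theorem~\ref{thm:vanishing}.

  For the statement about $K_{p,2}$, write $L = L'(-x)$, where $L'$ is a general line bundle of degree $2g-2$ and $x$ is a general point.
  Farkas and Kemeny \cite{FK16} prove that for a general curve of genus $2k+1$ with a non-trivial $2$-torsion line bundle $\eta$, the resolution for $\omega_C \otimes \eta$ is natural.
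  In particular, $K_{p,2}(C, \omega_C \otimes \eta) = 0$ for $p \leq k-3$.
  By semi-continuity, $K_{p,2}(C, L') = 0$ for $p \leq k-3$.

  Both $L$ and $L'$ are non-special and globally generated, and $M_L \subset M_{L'}$.
  By \eqref{eqn:koszul}, we get
  \[ K_{p,2}(C,L)^\vee = H^0(\wedge^{r-1-p} M_L \otimes \omega_C) \subset H^0(\wedge^{r-1-p} M_{L'} \otimes \omega_C) = K_{p+1,2}(C,L')^\vee. \]
  So $K_{p,2}(C,L) = 0$ for $p \leq k-4$.

  Thus $b_{p-1,2} = 0$ for $p \leq k-3$ and $b_{p,1} = 0$ for $p \geq k-2$.
  The resolution is natural, and its Betti numbers are given by \eqref{eqn:euler}.
\end{proof}

\end{document}
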